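\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\At}{\mathbb{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^*}}
\newcommand{\nLStar}{\ensuremath{\nu\mathtt{L}^*}}

\title{The Query Complexity of Learning Nominal Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many membership and equivalence queries are needed to learn a nominal DFA with $n$ orbits and dimension $k$, using hypotheses within the same bounds. For every fixed alphabet of dimension $p\ge1$ over equality atoms the answer is $\Theta(n^2(k+p)!)$, provided that $k\ge p$ and $n\ge 4k+44$. We also give an Angluin-style algorithm that finds the minimal automaton with at most $n$ equivalence queries in time $k!\cdot\poly(n,k,m)$, where $m$ bounds the length of counterexamples. The factor $k!$ remains necessary when hypotheses may be exponentially large nominal NFAs. In particular, nominal DFAs cannot be learnt in polynomial time with nominal automata as hypotheses.
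\end{abstract}

\section{Introduction}

Angluin's algorithm \LStar~\cite{Angluin87} learns a DFA with $n$ states in polynomial time, using membership queries and at most $n$ equivalence queries. Moerman, Sammartino, Silva, Klin and Szynwelski~\cite{MSSKS} extended it to nominal automata~\cite{BKL}, which read letters containing data values from an infinite domain. The size of such an automaton has two parameters: the number $n$ of orbits of states, and the dimension $k$, which is the largest number of data values stored in a state.

The main theorem of~\cite{MSSKS} says that their algorithm \nLStar\ finds the minimal nominal DFA. Their analysis gives $O(nk\log k)$ equivalence queries, and a bound on membership queries that is at least exponential in $n$. Two improvements are known. Fujinami~\cite{Fujinami} obtains $O(nk)$ equivalence queries, with a number of membership queries that is still factorial in the lengths of the words in the table. Zhou~\cite{Zhou} shows that $n^{O(k)}/k^k$ queries suffice in total, with no bound on the running time. These results leave open whether the exponent of $n$ must grow with $k$, and whether a polynomial algorithm exists. We answer both questions in the negative.

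We make three contributions. In stating them we fix the alphabet, write $p$ for its dimension, and write $m$ for the length of the longest counterexample.
\begin{itemize}
\item \emph{An algorithm with at most $n$ equivalence queries and running time $k!\cdot\poly(n,k,m)$} (Theorems~\ref{thm:correct} and~\ref{thm:cost}). It returns the minimal automaton, needs no knowledge of $n$ or $k$, and asks $\poly(k)\cdot(n^2k!+n\log m)$ membership queries.
\item \emph{The optimal number of queries} (Theorems~\ref{thm:upper} and~\ref{thm:lower}). With hypotheses of at most $n$ orbits and dimension at most $k$, which is Zhou's setting, $O(n^2(k+p)!)$ queries suffice, whatever the length of the counterexamples. For $k\ge p\ge1$ and $n\ge4k+44$, every learner needs $\Omega(n^2(k+p)!)$ queries, even if it is randomized.
\item \emph{An unconditional lower bound on time} (Theorem~\ref{thm:improper} and Corollary~\ref{cor:time}). A learner needs $k!/2$ queries even if its hypotheses may be non-deterministic, of any dimension, and exponentially larger than the target.
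\end{itemize}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pool} presents the first algorithm, and Section~\ref{sec:opt} a second one with the optimal number of queries. The lower bounds are in Section~\ref{sec:lower}. Sections~\ref{sec:related} and~\ref{sec:discussion} discuss related work and remaining questions.

\section{Overview of the approach}\label{sec:overview}

\subsection{Learning with few atoms}

The observation table of \nLStar\ is closed under all permutations of data values, or \emph{atoms}. Filling one cell takes a query for every way of identifying atoms of the row with atoms of the column. This is expensive when the words contain many atoms.

We write all rows over a small finite \emph{pool} of atoms, and close the table only under permutations of the pool and one spare atom $\star$. A small pool suffices because an atom that the automaton has forgotten can be used again as a fresh one. The spare atom shows what a state stores. For example, in the language $\{aa\mid a\in\At\}$ the column $c$ separates the row $c$ from the row $\star$, so the state reached on $c$ stores $c$.

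Columns may contain any atoms. Each column costs one query per row and permutation, regardless of its length. A counterexample is used repeatedly until it produces a new orbit of states, which gives the bound of $n$ equivalence queries.

\subsection{Why the factorial is needed}

Consider an automaton that stores $k$ atoms and then reads a string of bits, applying a secret permutation to its registers at each bit $1$. It then reads a second string, undoing the permutations in reverse order. Finally it checks that the input lists the registers in their current order.

If the second string mirrors the first, the permutations cancel. Otherwise the final order is uniformly random, and a query finds it with probability $1/k!$. So the target looks like a language of palindromes. No small automaton accepts that language, and the teacher can refute every small hypothesis while revealing almost nothing about the secret.

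\section{Preliminaries}\label{sec:prelim}

We follow~\cite{BKL,MSSKS}. Let $\At$ be a countably infinite set of atoms, and suppose that the permutations of $\At$ act on a set $X$. A set $C\subseteq\At$ \emph{supports} $x\in X$ if every permutation fixing $C$ pointwise fixes $x$. The set $X$ is \emph{nominal} if each $x$ has a finite support. There is then a least one, $\supp(x)$, and permutations that agree on $\supp(x)$ agree on $x$. The \emph{dimension} of $X$ is the largest size of a least support. A subset is \emph{equivariant} if it is closed under permutations, and a map is equivariant if it commutes with them. Equivariant maps do not enlarge supports.

For finite $P\subseteq\At$, we regard $\Sym(P)$ as the group of permutations of $\At$ that fix all atoms outside $P$. We say that $x$ is \emph{over} $P$ if $\supp(x)\subseteq P$. We often use the following observation.
\begin{itemize}
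\item[($\dagger$)] If $C\subseteq P$ and $\pi C\subseteq P$, then some $\sigma\in\Sym(P)$ agrees with $\pi$ on $C$. In particular, if $x$ and $\pi x$ are over $P$, then $\pi x=\sigma x$ for some $\sigma\in\Sym(P)$.
\end{itemize}

The alphabet $A$ is a nominal set with $l$ orbits and dimension $p$. The set $A_P$ of letters over a non-empty $P$ has at most $l|P|^p$ elements. A \emph{nominal NFA} has a nominal set of states with finitely many orbits, and equivariant sets of initial states, final states and transitions. It is a \emph{nominal DFA} if it has one initial state and its transitions form a total function. The orbits and the dimension of an automaton are those of its state set.

We identify a language $L$ with its characteristic function. Its \emph{residuals} are $u^{-1}L=\{e\mid ue\in L\}$, and $u\equiv v$ means $u^{-1}L=v^{-1}L$. A word $e$ \emph{separates} $u$ from $v$ if $L(ue)\ne L(ve)$. By the nominal Myhill--Nerode theorem~\cite{BKL}, an equivariant $L$ is accepted by a nominal DFA if and only if its residuals form finitely many orbits. They are then the states of the minimal automaton, and the reachable part of any nominal DFA for $L$ maps equivariantly onto it. Let $\Cl(n,k)$ be the class of languages whose minimal automaton has at most $n$ orbits and dimension at most $k$.

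A \emph{membership query} asks for a value $L(w)$ of the target language. An \emph{equivalence query} submits an automaton, and the teacher answers \textbf{yes} or gives a word on which the automaton is wrong. The learner \emph{succeeds} when it receives \textbf{yes}. As usual, a bound involving $m$ must hold at every moment, with $m$ the length of the longest counterexample so far. Logarithms are in base two.

\section{Angluin's algorithm with a pool of atoms}\label{sec:pool}

Fix a target $L$ whose minimal automaton has $n$ orbits and dimension $k$. Fix also a spare atom $\star$.

\begin{definition}
A \emph{table} $(P,S,E)$ consists of a finite pool $P\subseteq\At\setminus\{\star\}$, a finite set $S$ of words over $P$, and a finite set $E$ of arbitrary words, with $\epsilon\in S\cap E$. Put $G=\Sym(P\cup\{\star\})$ and $\hat S=\Sym(P)\cdot S$. Write $u\sim v$ if no word of $G\cdot E$ separates $u$ from $v$.
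\end{definition}

The relation $\sim$ is a $G$-invariant equivalence, and $u\equiv v$ implies $u\sim v$. For a word $u$ over $P$, define
\begin{align*}
D(u)&=\{c\in P\mid (c\ \star)u\not\sim u\},\\
\st u&=\bigl(D(u),\ \{\rho v\mid v\text{ is over }P,\ v\sim u,\ \rho\text{ fixes }D(u)\text{ pointwise}\}\bigr),
\end{align*}
where $\rho$ ranges over permutations of $\At$. The next lemma says that $\st u$ represents the row of $u$ as an element of a nominal set.

\begin{lemma}\label{lem:rows}
Let $u,v$ be over $P$ and let $\sigma\in\Sym(P)$. Then
\begin{enumerate}
\item[(a)] $\supp\st u=D(u)\subseteq\supp(u^{-1}L)\subseteq\supp(u)$;
\item[(b)] $\st{\sigma u}=\sigma\st u$;
\item[(c)] $\st u=\st v$ if and only if $u\sim v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both components of $\st u$ are supported by $D(u)$, and the first has exactly this support. If $c\notin\supp(u^{-1}L)$, then $(c\ \star)$ fixes $u^{-1}L$, so $c\notin D(u)$. This gives (a). Part (b) and the ``if'' part of (c) follow from the $G$-invariance of $\sim$.

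Suppose that $\st u=\st v$. Then $v=\rho v'$, where $v'\sim u$ is over $P$ and $\rho$ fixes $D(u)=D(v')$ pointwise. Apply ($\dagger$) to $D(u)\cup\supp(v')$ to replace $\rho$ by an element of $\Sym(P\setminus D(v'))$. This element is a product of transpositions $(c\ \star)$ with $c\in P\setminus D(v')$. Each of them stabilizes the $\sim$-class of $v'$. Hence $v\sim v'\sim u$.
\end{proof}

\begin{definition}
For $s\in S$, let $G_s$ be the group $\{\tau\in G\mid\tau s\sim s\}$. A word is \emph{matched} if it is $\sim$-equivalent to a word of $\hat S$. The table is
\begin{itemize}
\item \emph{reduced} if $s\not\sim\sigma s'$ for all distinct $s,s'\in S$ and $\sigma\in\Sym(P)$;
\item \emph{closed} if every word of $S\cdot A_P$ is matched;
\item \emph{consistent} if $(\tau s)a\sim sa$ for all $s\in S$, $\tau\in G_s$ and $a\in A_P$.
\end{itemize}
It is \emph{ready} if it has these three properties and $|P|\ge p+|\supp(s)|$ for all $s\in S$.
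\end{definition}

The \emph{hypothesis} of a ready table has the states $\pi\st s$, for $s\in S$ and permutations $\pi$ of $\At$. Such a state is final if $s\in L$. The initial state is $\st\epsilon$, and
\begin{equation}\label{eq:delta}
\delta(\pi\st u,\pi a)=\pi\st{ua}\qquad(u\in\hat S,\ a\in A_P).
\end{equation}

\begin{lemma}\label{lem:hyp}
The hypothesis is a nominal DFA with $|S|$ orbits and dimension at most $k$.
\end{lemma}
\begin{proof}
The states $\st s$ lie in distinct orbits, by reducedness, ($\dagger$) and Lemma~\ref{lem:rows}. By the same lemma their supports have at most $k$ elements, and $\st\epsilon$ has empty support. It remains to check that \eqref{eq:delta} defines a function.

Its values are states, by closedness. It is total: since $|D(u)|+p\le|P|$, every letter can be moved into $A_P$ by a permutation fixing $\st u$.

To see that it is single-valued, note two consequences of consistency, for $u,u'\in\hat S$ and $a\in A_P$:
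\[
u\sim u'\ \Longrightarrow\ ua\sim u'a,\qquad\qquad D(ua)\subseteq D(u)\cup\supp(a).
\]
By invariance it suffices to check them for $u\in S$. In the first, reducedness gives $u'=\tau u$ with $\tau\in G_u$. For the second, let $c\in P$ lie outside $D(u)\cup\supp(a)$. Then $\tau=(c\ \star)$ is in $G_u$, so $\tau(ua)=(\tau u)a\sim ua$.

Now suppose that $\pi\st u=\st{u'}$ and $\pi a=a'\in A_P$. By ($\dagger$), some $\sigma\in\Sym(P)$ agrees with $\pi$ on $D(u)\cup\supp(a)$. Then $\sigma u\sim u'$ and $\sigma a=a'$, so $\pi\st{ua}=\sigma\st{ua}=\st{(\sigma u)a'}=\st{u'a'}$.
\end{proof}

The algorithm is shown in Figure~\ref{fig:alg}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.93\linewidth}
Start with $S=E=\{\epsilon\}$ and a pool of $p$ atoms. Repeatedly apply the first step that is applicable.
\begin{enumerate}
\item If the table is not closed, add to $S$ an unmatched word of $S\cdot A_P$ with as few atoms as possible. Then add atoms to $P$ until $|P|=p+\max_{s\in S}|\supp(s)|$.
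\item If it is not consistent, find $s\in S$, $\tau\in G_s$, $a\in A_P$ and $e\in G\cdot E$ such that $e$ separates $(\tau s)a$ from $sa$. Add $ae$ to $E$.
\item Otherwise build the hypothesis $H$. If no equivalence query has been asked with the current $S$, submit $H$; on \textbf{yes} return $H$, and otherwise store the counterexample. Add to $E$ the column that Lemma~\ref{lem:cex} extracts from the most recent counterexample.
\end{enumerate}
\end{minipage}}
\caption{Learning with a pool of atoms.}\label{fig:alg}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:inv}
Throughout the algorithm the table is reduced, $|S|\le n$, and $|\supp(s)|\le k+p$ for all $s\in S$. Hence $|P\cup\{\star\}|\le K$, where $K=k+2p+1$.
\end{lemma}
\begin{proof}
Adding a column or an unmatched word preserves reducedness. Suppose that the pool grows from $P$ to $P'$, and that in the new table $s\sim\sigma s'$ with $\sigma\in\Sym(P')$. In that table $\st s=\sigma\st{s'}$, and both $\st s$ and $\st{s'}$ are over $P$. By ($\dagger$) we may take $\sigma\in\Sym(P)$. The new relation $\sim$ refines the old one, so $s=s'$.

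By reducedness and ($\dagger$), the residuals of the words in $S$ lie in distinct orbits. So $|S|\le n$.

Finally, suppose that $sa$ is unmatched and $|\supp(s)|\le k+p<|\supp(sa)|$. There is an atom $b\in\supp(a)\setminus\supp(s)$. There is also an atom $c\in\supp(s)$ outside $\supp(s^{-1}L)\cup\supp(a)$, because this union has at most $k+p$ elements. The transposition $(b\ c)$ fixes $s^{-1}L$, so $s\cdot(b\ c)a\equiv(b\ c)(sa)$. Thus $s\cdot(b\ c)a$ is unmatched too. Its support is $\supp(sa)\setminus\{b\}$, so Step~1 does not choose $sa$.
\end{proof}

The next lemma justifies the reuse of counterexamples in Step~3.

\begin{lemma}\label{lem:same}
If $(P,S,E)$ and $(P,S,E')$ are ready and $E\subseteq E'$, then their hypotheses accept the same language.
\end{lemma}
\begin{proof}
Mark the notions of the second table by primes. We claim that $\pi\st u'\mapsto\pi\st u$, for $u$ over $P$, is a well-defined map. Suppose that $\pi\st u'=\st v'$. Choose $\sigma\in\Sym(P)$ that agrees with $\pi$ on $D'(u)$, and hence on its subset $D(u)$. Then $\sigma u\sim'v$, so $\sigma u\sim v$ and $\pi\st u=\sigma\st u=\st v$. This proves the claim. The map preserves the initial state, preserves and reflects finality, and commutes with the transitions by~\eqref{eq:delta}.
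\end{proof}

We analyse counterexamples by the binary search of Rivest and Schapire~\cite{RS}, with extra moves that bring letters into the pool.

\begin{lemma}\label{lem:cex}
Let $w$ be a counterexample of length at most $m$ for the hypothesis of a ready table. With $\lceil\log((p+1)m)\rceil$ membership queries one can find a column whose addition makes some $G_s$ smaller or makes the table non-closed.
\end{lemma}
\begin{proof}
Build a sequence of pairs $(u,v)$ with $u\in\hat S$, starting at $(\epsilon,w)$. If $v=av'$, the next pair is given by one of two moves.
\begin{itemize}
\item \emph{Rename.} If $a$ has an atom $b\notin P$, choose $c\in P\setminus(D(u)\cup\supp(a))$ and move to $(u,(b\ c)v)$. Such a $c$ exists because $|P|\ge|D(u)|+p$.
\item \emph{Read.} If $a\in A_P$, choose $u'\in\hat S$ with $u'\sim ua$ and move to $(u',v')$.
\end{itemize}
After at most $(p+1)m$ moves the second component is empty. Neither move changes whether the hypothesis accepts $v$ from $\st u$. So the value $L(uv)$ is $L(w)$ at the first pair, and is the hypothesis's answer on $w$ at the last. Binary search finds a move at which it changes.

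If this move renames, then $L(uv)\ne L(u\cdot(b\ c)v)$. Put $e=(b\ \star)v$, or $e=v$ if $b=\star$. By equivariance,
\[
L(ue)=L(uv),\qquad L((c\ \star)u\cdot e)=L((b\ c)u\cdot v)=L(u\cdot(b\ c)v).
\]
So $e$ separates $u$ from $(c\ \star)u$, which were equivalent. If $u=\sigma s$ with $s\in S$, then adding $e$ removes $\sigma^{-1}(c\ \star)\sigma$ from $G_s$.

If the move reads, then $v'$ separates $ua$ from $u'$, and we add $v'$. If the table stays closed, then $ua$ is now matched by some $u''\in\hat S$. The words $u'$ and $u''$ were equivalent and no longer are. By reducedness $u'=\sigma's$ and $u''=\sigma''s$ for a single $s\in S$, so $\sigma'^{-1}\sigma''$ leaves $G_s$.
\end{proof}

\begin{theorem}\label{thm:correct}
The algorithm terminates and returns the minimal automaton for $L$. It asks at most $n$ equivalence queries, all with languages in $\Cl(n,k)$, and adds $O(nK^3)$ columns.
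\end{theorem}
\begin{proof}
The pool changes only when $S$ does. By Lemma~\ref{lem:same}, the stored word is therefore a counterexample whenever Step~3 uses it. At most one equivalence query is asked for each value of $S$, so there are at most $n$. Their languages are in $\Cl(n,k)$ by Lemmas~\ref{lem:hyp} and~\ref{lem:inv}.

Step~2 removes $\tau$ from $G_s$. With Lemma~\ref{lem:cex}, this shows that every new column shrinks some $G_s$ or is followed by Step~1. A proper subgroup has index at least two, so each $G_s$ shrinks at most $\log K!$ times while the pool is fixed. There are at most $K$ pools. Hence at most $n+nK\log K!=O(nK^3)$ columns are added, and the algorithm terminates.

The final hypothesis $H$ accepts $L$ and has at most $n$ orbits. Its reachable part maps onto the minimal automaton $M$. So $H$ is reachable, $|S|=n$, and we have a surjective morphism $\theta\colon H\to M$. Every residual now has the form $\pi(s^{-1}L)$ for a unique $s\in S$. Put $\psi(\pi(s^{-1}L))=\pi\st s$. This is well defined: if $\pi$ fixes $s^{-1}L$, take $\sigma\in\Sym(P)$ agreeing with $\pi$ on $\supp(s^{-1}L)\supseteq D(s)$; then $\sigma s\equiv s$, so $\pi\st s=\st{\sigma s}=\st s$.

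The map $\theta\psi$ is an equivariant surjection from $M$ to itself. Some power $f$ of it preserves each orbit. If $f(x)=\pi x$, then $\pi$ permutes $\supp(x)$, so $f^{k!}(x)=\pi^{k!}x=x$. Thus $\theta\psi$ is injective. As $\psi$ is surjective, $\theta$ is an isomorphism.
\end{proof}

\subsection{Query complexity}

\begin{theorem}\label{thm:cost}
The algorithm asks $O(l\,n^2K^{p+3}K!+nK^3\log m)$ membership queries, where $K=k+2p+1$. For a fixed alphabet it runs in time $k!\cdot\poly(n,k,m)$.
\end{theorem}
\begin{proof}
The algorithm uses $\sim$ only on the set $X=G\cdot(S\cup S\cdot A_{P\cup\{\star\}})$, which has at most $n(1+lK^p)K!$ elements. Since $L(x\cdot\tau e)=L(\tau^{-1}x\cdot e)$, it suffices to query the words of $X\cdot E$. Both sets only grow, and $|E|=O(nK^3)$. Adding one binary search per column gives the bound on queries.

Comparing all pairs of rows would take time at least $(K!)^2$, so we use partition refinement. Let $x\sim_0y$ mean that no word of $E$ separates $x$ from $y$. Let $x\sim_{j+1}y$ mean that $x\sim_jy$ and $\tau x\sim_j\tau y$ for every transposition $\tau\in G$. Every element of $G$ is a product of fewer than $K$ transpositions, so $\sim_K$ equals $\sim$. Each round amounts to sorting $X$.

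Given the classes, closedness and consistency are checked by look-ups. A separating word for one pair is found by scanning $G\cdot E$. The hypothesis is described by the sets $D(s)$, the groups $G_s\cap\Sym(D(s))$, and a match for each word of $S\cdot A_P$. All words have length at most $n+m+|E|$. So each step takes time $K!\cdot\poly(n,K,m)$, and $K!\le K^{2p+1}k!$.
\end{proof}

\section{Learning with the optimal number of queries}\label{sec:opt}

We now remove the extra powers of $k$ and the dependence on $m$. In this section the learner knows $n$ and $k$, the target $L$ is in $\Cl(n,k)$, and only queries are counted. Implied constants depend only on the alphabet.

Fix a pool $P$ of $\kappa=k+p$ atoms. The learner keeps a prefix-closed set $S$ of words over $P$, initially $\{\epsilon\}$. For all distinct $s,s'\in S$ and $\sigma\in\Sym(P)$ it stores a word separating $s$ from $\sigma s'$. By ($\dagger$), this guarantees $|S|\le n$. Put $X=S\cup S\cdot A_P$, so $|X|=O(n\kappa^p)$. The learner fills no table. It keeps a list of possible identifications between words, and spends a constant number of queries on refuting each.

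\subsection{Certified supports}

For $C\subseteq P$, a \emph{$C$-word} is a word with no atoms in $P\setminus C$. Let $e|_C$ denote any $C$-word $\rho e$ such that $\rho$ fixes $C$ pointwise. Two choices differ by a permutation fixing $P$ pointwise, so $L(x\cdot e|_C)$ is well defined for $x$ over $P$. For $c\in P$ we write $e^c=(c\ b)e$, with $b$ outside $P\cup\supp(e)$. This is a choice of $e|_{P\setminus\{c\}}$.

For each $x\in X$ the learner keeps a set $D_x\subseteq P$, which starts empty and only grows. Each $c\in D_x$ has a \emph{certificate}: a $D_x$-word $e$ with $L(xe)\ne L(xe^c)$. Hence $D_x\subseteq\supp(x^{-1}L)$ and $|D_x|\le k$. The \emph{view} of $x$ is the language
\[
R_x(e)=L(x\cdot e|_{D_x}).
\]
It is supported by $D_x$, and each of its values costs one query.

\begin{lemma}\label{lem:grow}
\begin{enumerate}
\item[(a)] Given $e$ with $L(xe)\ne R_x(e)$, one can enlarge $D_x$ with $O(\kappa^2)$ queries.
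\item[(b)] Given any $e$ with $L(xe)\ne L(xe^c)$, one can ensure $c\in D_x$ by repeated use of (a).
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), start with $C=P$. Remove atoms of $C\setminus D_x$ one at a time, for as long as this is possible while keeping $L(x\cdot e|_C)\ne R_x(e)$. At the end $C\supsetneq D_x$, and $e|_C$ is a certificate for every atom of $C\setminus D_x$. Replace $D_x$ by $C$.

For (b), as long as $c\notin D_x$ we have $R_x(e)=R_x(e^c)$. So (a) applies to $e$ or to $e^c$.
\end{proof}

For $t=sa\in S\cdot A_P$, put $B_t=D_s\cup\supp(a)$. After every enlargement the learner restores the inclusions
\begin{equation}\label{eq:inherit}
D_t\subseteq B_t .
\end{equation}
Indeed, if $c\in D_t\setminus B_t$ has certificate $e$, then Lemma~\ref{lem:grow}(b) applies to $s$ and $ae$. Altogether there are at most $k|X|$ enlargements, and they cost $O(n\kappa^{p+3})$ queries.

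\subsection{The algorithm}

A \emph{candidate} of $x\in X$ is a pair $(s,\beta)$, where $s\in S$ and $\beta\colon D_s\to D_x$ is a bijection. We write $\beta R_s$ for $\sigma R_s$, where $\sigma$ is any permutation extending $\beta$. The candidate is \emph{live} until it is \emph{refuted} by storing a word on which $R_x$ and $\beta R_s$ differ. When $D_x$ or $D_s$ grows, these candidates are replaced by new, live ones.

The learner applies the following rules for as long as possible.
\begin{description}
\item[R1.] Suppose that $s\in S$ has a live candidate $(s',\beta)$ with $s'\ne s$. Extend $\beta$ to $\sigma\in\Sym(P)$, and take the stored word $e$ with $L(se)\ne L(s'\cdot\sigma^{-1}e)$. If $R_s(e)\ne R_{s'}(\sigma^{-1}e)$, then $e$ refutes the candidate. Otherwise Lemma~\ref{lem:grow}(a) enlarges $D_s$ or $D_{s'}$.
\item[R2.] Suppose that $x$ has live candidates $(s_1,\beta_1)$ and $(s_2,\beta_2)$, and that the candidate $(s_2,\beta_1^{-1}\beta_2)$ of $s_1$ is refuted. This gives a word on which $\beta_1R_{s_1}$ and $\beta_2R_{s_2}$ differ. Evaluate these two languages and $R_x$ on it, and refute one of the two candidates.
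\item[R3.] If some $t\in X$ has no live candidate, run the following search for $t$.
\end{description}

\paragraph{The search.}
Here $t\notin S$, since otherwise $(t,\mathrm{id})$ would be live. The aim is to separate $t$ from $\sigma s'$ for every pair $(s',\sigma)\in S\times\Sym(P)$. Separating words are kept permanently. A superscript $\circ$ marks the value of a set at the start of the search, and the search uses the certificates held at that time. For a pair $(s',\sigma)$ put
\[
U=D_t^\circ\cup\sigma D_{s'}^\circ .
\]
Its \emph{block} consists of the $(\kappa-|U|)!$ pairs $(s',\tau\sigma)$ with $\tau\in\Sym(P\setminus U)$. These pairs have the same $U$, so the blocks partition the pairs. Since $\tau$ fixes all $U$-words, a $U$-word that separates $t$ from $\sigma s'$ works for the whole block.

If $D_t^\circ=\sigma D_{s'}^\circ$, the corresponding candidate is refuted by some $e$. Then $e|_U$ separates $t$ from $\sigma s'$, at no cost. Call any other pair \emph{near} if $D_t^\circ\subsetneq\sigma D_{s'}^\circ\subseteq B_t^\circ$, and \emph{far} otherwise. Process the near pairs first, and then the far pairs in order of increasing $|U|$. Skip pairs that already have a separating word.

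To process a pair, repeat the following while some $c\in U$ is missing from $D_t$ or from $\sigma D_{s'}$. The atom $c$ was in the other of these two sets at the start. Its certificate there, moved by $\sigma$ in the case of $s'$, is a $U$-word $e$. So one of the words $t$ and $\sigma s'$ gives different answers on the $U$-words $e$ and $e^c$. Query the other word on both.
\begin{itemize}
\item If its two answers agree, then $e$ or $e^c$ separates $t$ from $\sigma s'$. Store that word for the block and go to the next pair.
\item If they differ, use Lemma~\ref{lem:grow}(b) to add the missing atom, that is, $c$ to $D_t$ or $\sigma^{-1}c$ to $D_{s'}$.
\end{itemize}
If no atom of $U$ is missing any more, \emph{abandon} the search. In that case $D_t$ or $D_{s'}$ has grown since the start. If all pairs get separated, add $t$ to $S$.

\paragraph{Hypotheses.}
Suppose that no rule applies. Then every $x\in X$ has a live candidate. By R1 and R2, all live candidates of $x$ have the same first component. By R2, the live candidates of $s\in S$ form a subgroup $\Gamma_s$ of $\Sym(D_s)$, and $\beta^{-1}\beta'\in\Gamma_s$ whenever $(s,\beta)$ and $(s,\beta')$ are live candidates of the same word.

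Define a nominal NFA $\mathcal N$ with states $(s,\iota)$, where $s\in S$ and $\iota\colon D_s\to\At$ is injective. Such a state is final if $s\in L$. The initial state is $(\epsilon,\emptyset)$. The transitions are
\[
(s,\pi|_{D_s})\xrightarrow{\ \pi a\ }(s',\pi\beta)
\]
for all permutations $\pi$, letters $a\in A_P$ and live candidates $(s',\beta)$ of $sa$. Every state has a transition on every letter, because $|D_s|+p\le|P|$.

The learner now obtains a \emph{wrong run}, that is, a run on a word $w$ whose verdict differs from $L(w)$. If some word has both an accepting and a rejecting run, one membership query tells which of them is wrong. Otherwise each residual of the language of $\mathcal N$ is the language of a state, so the language of $\mathcal N$ is in $\Cl(n,k)$. The learner submits its minimal DFA, and either succeeds or gets a wrong run from the counterexample.

\paragraph{Wrong runs.}
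Let $(s_0,\iota_0),\dots,(s_h,\iota_h)$ be a wrong run on $a_1\cdots a_h$, and put $\gamma_i=(\iota_iR_{s_i})(a_{i+1}\cdots a_h)$. Since $R_\epsilon=L$ and $\gamma_h=L(s_h)$, we have $\gamma_0\ne\gamma_h$. Each $\gamma_i$ is the value of $L$ on a known word.

We find $i$ with $\gamma_{i-1}\ne\gamma_i$ by the halving method~\cite{Littlestone}. Query $\gamma_0$ and $\gamma_h$. Predict all $\gamma_i$ by a majority vote of the languages in $\Cl(n,k)$ that agree with all membership answers so far. Two consecutive predictions differ, and we query these two values. If the true values differ, we are done. Otherwise at least half of the voters have been eliminated, and we vote again.

Undoing the permutation $\pi$ of the $i$th transition gives $t=sa$, a live candidate $(s',\beta)$ of $t$, and a word $v$ such that the first and last of the values
\[
R_s(av),\qquad L(sav),\qquad R_t(v),\qquad(\beta R_{s'})(v)
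\]
differ. If the first two differ, enlarge $D_s$. Otherwise, if the middle two differ, enlarge $D_t$. In the remaining case $v$ refutes $(s',\beta)$. Then test $v$ on the other live candidates of $t$, refuting them one by one, until some $(s',\beta')$ agrees with $R_t$ on $v$ or none is left. If $(s',\beta')$ agrees, then $\beta R_{s'}$ and $\beta'R_{s'}$ differ on $v$, and we refute the element $\beta^{-1}\beta'$ of $\Gamma_{s'}$. After this the learner returns to the rules.

\subsection{Correctness and query complexity}

\begin{lemma}\label{lem:search}
All searches together cost $O(n^2\kappa!)$ queries.
\end{lemma}
\begin{proof}
Apart from enlargements, which we have counted, a search spends $O(1)$ queries on each near or far block that it separates.

A near block is determined by $t$, $s'$ and an injection of $D^\circ_{s'}$ into $B_t$, and is separated at most once in the whole run. The set $D_{s'}$ takes at most one value of each size. If $b_t$ is the final size of $B_t$, then $t$ and $s'$ have at most $\sum_d b_t!/(b_t-d)!\le3\,b_t!$ near blocks. Fix $s\in S$, and a $k$-element subset of $P$ containing the final $D_s$. For $0\le j\le p$, there are $O(\kappa^{p-j})$ letters $a\in A_P$ with exactly $j$ atoms outside this subset, and they have $b_{sa}\le k+j$. Since $\kappa^{p-j}(k+j)!=O(\kappa!)$, summing over $s$ and $s'$ gives $O(n^2\kappa!)$ near blocks.

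Fewer than $n$ searches add a word to $S$, and each has at most $n\kappa!$ blocks. A search abandoned at a near pair processes no far block. It remains to consider a search for $t=sa$ that is abandoned at a far pair $(s',\sigma)$ with $|U|=u$. The number of far blocks it has processed is at most
\[
\sum_{j\le u}\frac{n\,\kappa!}{(\kappa-j)!}\le\frac{3n\,\kappa!}{(\kappa-u)!}.
\]
If $\sigma D_{s'}^\circ\ne U$, then $D_{s'}$ has grown to size at least $u$. Otherwise $U\not\subseteq B_t^\circ$, since the pair is far. But now $U\subseteq D_t\subseteq B_t$ by~\eqref{eq:inherit}, so $D_s$ has grown to size at least $u-p$.

In both cases there is $r\in S$ such that $D_r$ grew during the search and ended it with size $d\ge u-p$. Charge the search to $(r,d)$. No pair is charged twice, and $\kappa-u\ge k-d\ge0$. So these searches process at most
\[
\sum_{r\in S}\ \sum_{d\le k}\frac{3n\,\kappa!}{(k-d)!}\le9n^2\kappa!
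\]
far blocks.
\end{proof}

\begin{theorem}\label{thm:upper}
For every fixed alphabet of dimension $p$, the class $\Cl(n,k)$ can be learnt with $O(n^2(k+p)!)$ queries in total, using hypotheses with at most $n$ orbits and dimension at most $k$. The bound does not depend on the length of the counterexamples.
\end{theorem}
\begin{proof}
Each set $D_x$ takes at most one value of each size. So the number of candidates that ever exist is at most
\[
|X|\cdot n\sum_{d\le k}d!=O(n^2\kappa^pk!)=O(n^2\kappa!).
\]
Every use of R1 or R2 refutes a candidate or enlarges a set, at a cost of $O(1)$ queries besides the enlargement. Every search enlarges $S$ or some $D_x$. Hence the rules are applied finitely often, and with Lemma~\ref{lem:search} they cost $O(n^2\kappa!)$ queries.

The analysis of a wrong run enlarges a set, removes an element from some $\Gamma_s$, or leaves a word with no live candidate. In the last case $S$ or some $D_x$ must grow before the next hypothesis. While $D_s$ is fixed, the group $\Gamma_s$ shrinks at most $\log k!$ times. So there are $n\cdot\poly(\kappa)$ hypotheses, and the learner eventually succeeds. Each hypothesis costs $O(1)$ queries, besides enlargements, refutations and failed votes.

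There are at most $\log|\Cl(n,k)|$ failed votes in the whole run. To describe an automaton, choose a state over $P$ in each orbit. Give its support, its finality, and at most $\log k!$ generators for the group of permutations of its support that fix it. For each letter of $A_P$, give the successor as an orbit and an element of $\Sym(P)$. This shows that
\[
\log|\Cl(n,k)|=O\bigl(n\kappa^4+n\kappa^p\log(2n\,\kappa!)\bigr)=O(n^2\kappa!).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

In both proofs the teacher imitates a language that the learner cannot submit. This is the pattern of the arguments by approximate fingerprints and certificates~\cite{Angluin90,HPRW}. Learners may be randomized, may know $n$ and $k$, and have unlimited computing power. The ``first'' word with a property is taken from a fixed enumeration of $A^*$.

\subsection{Hypotheses with at most $n$ orbits}

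Let $k\ge p\ge1$ and $n\ge4k+44$. Choose integers $N,W$ with $N+W+k+1=n$ such that $N-k$ and $W$ are both at least $n/4$. We define a family of nominal DFAs of dimension $k$ with the $n$ orbits
\[
x_0,\dots,x_{N-1},\qquad y_0,\dots,y_{W-1},\qquad z_0,\dots,z_{k-1},\qquad\bot.
\]
The initial state is $x_0$, and the final orbits are $z_0$ and all $y_j$. The transitions below are on letters with exactly $p$ atoms, and depend only on the set of these atoms. All other transitions go to the sink $\bot$.
\begin{itemize}
\item The first $k$ steps, from $x_0$ to $x_k$, load a tuple of $k$ distinct atoms. The first letter supplies a set of $p$ atoms. Each of the next $p-1$ letters must contain exactly one atom of this set that is not yet numbered, and gives it the next number. This orders the set. Each of the next $k-p$ letters must contain exactly one atom outside the tuple, and appends it.
\item For $k\le i<N$, a state $x_i(r)$ holds a $k$-tuple $r$, and so does a state $y_j(r)$. Call a letter \emph{fresh} if it has no atom of $r$. On a fresh letter, $x_i(r)$ goes to $x_{i+1}(r)$, where $x_N=y_0$, and $y_j(r)$ goes to $y_{j-1\bmod W}(r)$.
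\item A \emph{slot} is a pair $(i,I)$ with $k\le i<N$ and $I$ a $p$-element subset of $\{1,\dots,k\}$. Each slot has a \emph{secret} $(j,g)\in\{0,\dots,W-1\}\times S_k$. On a letter with the atoms $\{r_h\mid h\in I\}$, the state $x_i(r)$ goes to $y_j(gr)$, where $gr$ is $r$ rearranged by $g$.
\item For $1\le j\le k$, the state $z_j(r_1,\dots,r_j)$ goes to $z_{j-1}(r_2,\dots,r_j)$ on a letter containing $r_1$ and none of $r_2,\dots,r_j$. Here $z_k$ stands for $y_0$.
\end{itemize}
There are $J=(N-k)\binom kp$ slots, each with $Z=W\,k!$ possible secrets.

For a set $Y$ of slots, define a language $L_Y$ by redirecting the transitions of all slots outside $Y$ to a new orbit of states $y_*(r)$. These are final and loop on fresh letters. The language $L_Y$ depends only on the secrets of the slots in $Y$.

\begin{lemma}\label{lem:extra}
If $Y$ omits a slot, then every nominal DFA with at most $n$ orbits differs from $L_Y$ on a word of length at most $2n$.
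\end{lemma}
\begin{proof}
All $n+1$ orbits of the automaton for $L_Y$ are reachable, and so are reachable by words of length at most $n$. The following properties tell them apart. Each is invariant under permutations and can be read off from the accepted words of length at most $n$.
\begin{itemize}
\item The sink accepts nothing, and $z_j$ with $j<k$ accepts words of length $j$ only. All other states accept words of two different lengths. Among them, the $y$-states accept $\epsilon$ and the $x$-states do not.
\item From $y_j$, the shortest accepted word with no accepted one-letter extension has length $j+k<n$. From $y_*$ there is no such word.
\item From $x_i$, the shortest accepted word has length $k-i+1$ if $i<k$, and length $1$ otherwise. For $i\ge k$, the least length at which accepted words can avoid any prescribed finite set of atoms is $N-i$.
\end{itemize}
Choose a word of length at most $n$ reaching each orbit. For two of these words $u,u'$ and some $\pi$, the given DFA reaches the same state on $u$ and $\pi u'$. But in $L_Y$ these words are separated by a word of length at most $n$.
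\end{proof}

\begin{theorem}\label{thm:lower}
Let the alphabet have dimension $p\ge1$, and let $k\ge p$ and $n\ge4k+44$. Suppose that a learner submits only nominal DFAs with at most $n$ orbits, and that for every target in $\Cl(n,k)$ and every teacher it succeeds within $T$ queries with probability at least $1/2$. Then
\[
T>\frac1{160}\,n^2\binom kp k! .
\]
\end{theorem}
\begin{proof}
Choose the secrets independently and uniformly, and let $L$ be the resulting language. We have $L(w)\ne L_Y(w)$ exactly when the run on $w$ uses a slot outside $Y$ and ends in $z_0$. In that case the part of $w$ after the slot consists of $h$ fresh letters followed by $k$ letters that spell out an ordering of the stored tuple. The number $h\bmod W$ and this ordering determine the secret. So, given $L_Y$, each word $w$ determines at most one \emph{guess} of the secret of one slot outside $Y$, and $L(w)\ne L_Y(w)$ if and only if that guess is right.

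The teacher starts with $Y=\emptyset$, and adds a slot to $Y$ whenever it tests a right guess for it. On a membership query it tests the guess of the word and answers truthfully. On an equivalence query it takes the first word given by Lemma~\ref{lem:extra} and tests its guess. If there is no guess, or the guess is wrong, this word is a counterexample and the teacher returns it. If the guess is right, the teacher starts again with the larger $Y$. Once $Y$ contains all slots, it answers in any truthful way.

Each query causes at most one wrong guess, and the learner cannot succeed before $J$ right guesses have been made. Fix the learner's random choices. The sequence of outcomes, right or wrong, up to the $J$th right guess then determines the whole interaction up to that point, and hence all secrets. There are $\binom{T+J}J$ such sequences with at most $T$ wrong guesses. So the probability of success within $T$ queries is at most
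\[
\binom{T+J}JZ^{-J}\le\left(\frac{\mathrm e\,(T+J)}{JZ}\right)^{J}.
\]
We have $Z\ge n/4\ge12$ and $\mathrm e\,(1/10+1/12)<1/2$. Hence this probability is below $1/2$ if $T\le JZ/10$. Finally, $JZ\ge n^2\binom kpk!/16$.
\end{proof}

Since $\binom kpk!\ge(k/p)^pk!\ge(k+p)!/(2p)^p$, this matches Theorem~\ref{thm:upper}.

\begin{corollary}
For a fixed alphabet of dimension $p\ge1$, and for $k\ge p$ and $n\ge4k+44$, the number of queries needed to learn $\Cl(n,k)$ with hypotheses from $\Cl(n,k)$ is $\Theta(n^2(k+p)!)$.
\end{corollary}

Until all secrets are found, the teacher above gives counterexamples of length at most $2n$. So the bound of Theorem~\ref{thm:cost} is also optimal in its dependence on $n$ and $k$, up to a factor polynomial in $k$.

\subsection{Larger hypotheses}

\begin{theorem}\label{thm:improper}
Let $A=\At$ and $k,r\ge1$. Consider a learner whose hypotheses are nominal NFAs with fewer than $2^r$ orbits, of any dimension. For every $T$ there are a target in $\Cl(2k+2r+2,k)$ and a teacher such that, with probability at least $1-T/k!$, the first $T$ queries produce no \textbf{yes} and only counterexamples of length $2k+2r$.
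\end{theorem}
\begin{proof}
Consider words $a\,x\,y\,b$, where $a$ and $b$ each consist of $k$ distinct atoms, $x=x_1\cdots x_r$ and $y=y_r\cdots y_1$. Let $\xi_i=1$ if $x_i$ occurs in $a$, and $\xi_i=0$ otherwise. Define $\eta_i$ from $y_i$ in the same way. Let $L_0$ consist of the words of this form with $\xi=\eta$ and $b=a$.

For $g=(g_1,\dots,g_r)\in S_k^r$, let $L_g$ consist of the words of this form in which $b$ is $a$ rearranged by
\[
g_1^{-\eta_1}\cdots g_r^{-\eta_r}\,g_r^{\xi_r}\cdots g_1^{\xi_1}.
\]
An automaton for $L_g$ stores $a$, applies one factor to its registers for each letter of $xy$, and compares the result with $b$. It needs one orbit for each position $0,\dots,2k+2r$ and a sink. So $L_g\in\Cl(2k+2r+2,k)$.

Choose $g$ uniformly. If $\xi=\eta$, the product is the identity. If $\xi_i\ne\eta_i$, then $g_i$ occurs in it exactly once, so the product is uniform in $S_k$. Hence for every word $w$,
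\begin{equation}\label{eq:close}
\Pr[L_g(w)\ne L_0(w)]\le1/k! .
\end{equation}

Next, every hypothesis differs from $L_0$ on a word of length $2k+2r$. Suppose that one does not. Fix $a$, and for each $\xi\in\{0,1\}^r$ choose a word $a\,x_\xi\,y_\xi\,a\in L_0$ with pattern $\xi$. Choose an accepting run on it, and let $q_\xi$ be the state after $a\,x_\xi$. There are fewer than $2^r$ orbits, so $q_\xi=\pi q_\zeta$ for some $\zeta\ne\xi$. Then $\pi(a\,x_\zeta)\,y_\xi\,a$ is accepted, and so lies in $L_0$. This forces $\pi a=a$, and then $\zeta=\xi$, a contradiction.

Imagine a teacher that answers membership queries by $L_0$, and refutes each hypothesis with the first word of length $2k+2r$ on which it differs from $L_0$. The real teacher for $L_g$ gives the same answer whenever it is correct for $L_g$, and otherwise any correct answer. Fix the learner's random choices. Its first $T$ queries to the imagined teacher involve at most $T$ words, which do not depend on $g$. By~\eqref{eq:close}, with probability at least $1-T/k!$ the languages $L_g$ and $L_0$ agree on all of them, and then the two interactions coincide. Averaging gives a suitable $g$.
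\end{proof}

\begin{corollary}\label{cor:time}
Let $\varepsilon>0$. No learner whose hypotheses are nominal automata, written out orbit by orbit, learns nominal DFAs over $\At$ with probability at least $1/2$ in time $(k!)^{1-\varepsilon}\poly(n,k,m)$.
\end{corollary}
\begin{proof}
Take $r=\lceil\log k!\rceil$, so that $n$ and $m$ are $O(k\log k)$. For large $k$, the time bound is below $k!/2$. In that time a learner asks fewer than $k!/2$ queries and writes only hypotheses with fewer than $2^r$ orbits. By Theorem~\ref{thm:improper}, it fails with probability more than $1/2$.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is that of Moerman et al.~\cite{MSSKS}, Zhou~\cite{Zhou} and Fujinami~\cite{Fujinami}, whose bounds were given in the introduction. We take from~\cite{MSSKS} the idea of measuring progress by orbits, supports and chains of subgroups. Zhou bounds the Littlestone and consistency dimensions of $\Cl(n,k)$, and we use his model in Theorems~\ref{thm:upper} and~\ref{thm:lower}. Fujinami works with states that are tuples of distinct atoms, as in our automaton $\mathcal N$.

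Reducing to a finite subalphabet is an old idea. The reuse of forgotten atoms goes back to Kaminski and Francez~\cite{KF}. Sakamoto~\cite{Sakamoto} runs \LStar\ on growing subalphabets to learn a subclass of deterministic register automata. Frank, Milius, Rot and Urbat~\cite{FMRU} reduce the learning of automata with name allocation to learning over finite alphabets. Our pool is used together with its symmetry group, and the columns need not lie in it.

Detecting a stored value by replacing it with a fresh one is the notion of a memorable value~\cite{BLP}, which Howar et al.~\cite{HSJC} use for learning register automata. Recent register automata learners~\cite{Dierl,FJST} save many queries by restricting how suffixes are instantiated. In~\cite{FJST}, a suffix that separates two locations costs one query per prefix, much like our columns. Balachander et al.~\cite{BFGT} learn register automata with a fixed permutation policy in polynomial time, using additional memorability queries. This is compatible with Corollary~\ref{cor:time}, since our targets permute their registers in an unknown way.

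Refuting candidates by stored witnesses follows the apartness-based approach of Vaandrager et al.~\cite{VGRW}. Lower bounds for ordinary DFAs were studied by Balc\'azar et al.~\cite{BDGW}. We know of no earlier superpolynomial lower bound for learning nominal DFAs.

\section{Discussion and future work}

For a fixed alphabet, learning a nominal DFA takes time $k!$ up to polynomial factors. Equivalence of deterministic register automata, by contrast, is decidable in polynomial time~\cite{MRT,Fujinami}. The states of the automata in Theorem~\ref{thm:improper} are plain tuples, so the difficulty comes from the permutations on transitions and needs no local symmetries.

Some restriction on hypotheses is necessary in the lower bounds. Submitting the majority vote of the remaining languages learns $\Cl(n,k)$ with $1+\log|\Cl(n,k)|$ equivalence queries, but these hypotheses can be very large. Our bounds also say nothing about hypothesis formats that describe exponentially many orbits succinctly.

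Several questions remain. We claim no time bound for the algorithm of Section~\ref{sec:opt}, and we do not know whether $O(n^2(k+p)!)$ queries can be combined with only $n$ equivalence queries. The matching lower bound does not cover $n<4k+44$. For ordered atoms a forgotten atom cannot stand in for an arbitrary fresh one, so Lemma~\ref{lem:inv} does not carry over. Finally, it would be interesting to know whether a bounded pool helps in learning residual nominal automata~\cite{MS}.

\end{document}
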